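\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\Bbbk}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\numberwithin{equation}{section}

\begin{document}

\title[Zeta functions of Arf orders and Burnside rings]{Zeta functions of Arf orders and of the Burnside ring of a cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate Solomon's zeta function of a free module of any rank over any Arf order, as an explicit finite sum over labellings of the multiplicity tree. This determines the number of ideals of each index in the Burnside ring of a cyclic group of order $p^n$ for all $n$, and more generally in that of any finite group with cyclic Sylow subgroups. As a second application, we show that the Quot zeta function of a planar triple point with a smooth branch has polynomial point counts in every rank.
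\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The {\it zeta function} of a module $P$ over a ring $R$ is the Dirichlet series
\[ \zeta_R(P;s)=\sum_L|P:L|^{-s}, \]
where $L$ runs over the submodules of finite index. It was introduced for lattices over orders by Solomon \cite{Sol}. Bushnell and Reiner \cite{BR} proved that it differs from the zeta function over a maximal order by finitely many polynomials in $p^{-s}$; see also \cite{Ly}. These polynomials are known in closed form for few families of rings.

One natural family is formed by the Burnside rings $B(C_{p^n})$ of cyclic $p$-groups. Villa-Hern\'andez \cite{VH} treated $n\le2$, and Ram\'{\i}rez-Contreras and Villa-Hern\'andez \cite{RV} treated $n=3$. We know of no formula for general $n$. Another family is formed by curve singularities over a finite field, for which $\zeta_R(R^d;s)$ counts the points of Quot schemes. Here Huang and Jiang \cite{HJ} settled the double points $y^2=x^n$ in every rank $d$, and asked whether the count is polynomial in the size of the field for every planar singularity. This question is reported in \cite{HJO} to be open even for $y^a=x^b$ with $3\le a<b$ coprime. The coordinate axes are treated for $d=1$ in \cite{BRV}.

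In this article we solve the problem for Burnside rings, by solving it for all {\it Arf orders} in all ranks. Put
\[ \Lambda_n=\{(y_0,\ldots,y_n)\in\Z_p^{n+1}\mid y_{i-1}\equiv y_i\ \mathrm{mod}\ p^i\ \ (1\le i\le n)\}\cong\Z_p\otimes B(C_{p^n}). \]
The starting point is that $\Lambda_n$ lies at the bottom of a tower
\[ \Lambda_n\ \subset\ \Z_p\times\Lambda_{n-1}\ \subset\ \Z_p^2\times\Lambda_{n-2}\ \subset\ \cdots\ \subset\ \Z_p^{n+1}, \]
and that its maximal ideal is $p$ times the next ring. Whenever the maximal ideal of a local ring $R$ has the form $xR^+$ for a larger ring $R^+$, an $R$-lattice $L$ is caught between two $R^+$-lattices,
\[ xM\subseteq L\subseteq M\qquad(M=R^+L), \]
so that it is merely a subspace of $M/xM$ (Proposition \ref{PropSand}). The number of admissible subspaces depends on $M$ only through its local numbers of generators, and the dimension of the subspace is the number of generators of $L$. Hence the zeta function, refined by the number of generators, can be calculated one step at a time (Corollary \ref{CorStep}). No classification of lattices is needed.

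To state the result, let $\qb{a}{b}{q}$ be the Gaussian binomial coefficient, which is $0$ unless $0\le b\le a$. Put
\[ W_i(b,c)=q^{(i-b)c}\qb{b+1}{c}{q}-q^{(i-b)(c-1)}\qb{b}{c-1}{q} \]
and
\begin{equation}\label{EqF}
F_n(q,t)=\sum_{k=0}^n\epsilon_k\,t^{n-k}\sum_{(c_k,\ldots,c_n)}\ \prod_{i=k+1}^nW_i(c_{i-1},c_i)\,t^{c_i}.
\end{equation}
Here $\epsilon_0=1$ and $\epsilon_k=(1-t)^{k+1}$ for $k\ge1$. The inner sum runs over the sequences of integers with $c_k=k$ and $0\le c_i\le c_{i-1}+1$.

\begin{thm}\label{ThmA}
For every prime $p$ and every $n\ge0$, we have
\[ \zeta_{\Lambda_n}(\Lambda_n;s)=\frac{F_n(p,p^{-s})}{(1-p^{-s})^{n+1}}. \]
Consequently, if $C_m$ is cyclic of order $m$ and $\tau(m)$ is the number of divisors of $m$, the ideal zeta function of $B(C_m)$ is
\[ \zeta_{\Z}(\Z;s)^{\tau(m)}\prod_{p^n\|m}F_n(p,p^{-s})^{\tau(m)/(n+1)}. \]
\end{thm}

All groups with cyclic Sylow subgroups are covered by Theorem \ref{ThmGlobal}. For general rings and arbitrary rank we prove the following. Orders, Arf orders and their weighted trees are defined below.

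\begin{thm}\label{ThmB}
Let $R$ be a local order with normalization $\widetilde R$ and residue field of $q$ elements, and let $d\ge1$. Assume one of the following.
\begin{itemize}
\item[{\rm (i)}] $R$ is Arf.
\item[{\rm (ii)}] $R=S/(\varphi\psi)$, where $(S,\n)$ is a complete regular local ring of dimension two, $\varphi\in\n\setminus\n^2$ and $\psi\in\n^2\setminus\n^3$.
\end{itemize}
Then $\zeta_R(R^d;s)/\zeta_{\widetilde R}(\widetilde R^d;s)$ is the value at $(q,q^{-s})$ of an explicit polynomial with integer coefficients. In case {\rm (i)} it depends only on $d$ and the weighted tree of $R$. In case {\rm (ii)} it depends only on $d$, the weighted tree of $S/(\psi)$, and the intersection numbers of $\varphi$ with the branches of $\psi$.
\end{thm}

The formulas are given in Theorems \ref{ThmArf} and \ref{ThmTriple}. Case (i) contains the double points and the coordinate axes, and allows any multiplicity. Case (ii) answers the question of Huang and Jiang for all triple points with a smooth branch, among them $D_n$ and $E_7$. It also extends Reiner's calculation \cite{Rei} for $\Z_p[C_{p^2}]$ to every rank. We do not settle that question for unibranch triple points or for higher multiplicities.

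Some ingredients have precedents. Grouping lattices by their span over a larger ring is done in \cite{HJ} with the normalization, and Lemma \ref{LemFree} is a form of the Nakayama reduction used there. Iyama \cite{Iy} studied Solomon's zeta functions by passing repeatedly to endomorphism rings of radicals. Proposition \ref{PropPeel} extends to arbitrary rank the elementary modification along a branch of \cite{HJO2}, where a formula in arbitrary rank for the curves $x^uy^v=0$ is also announced.

\bigskip

All rings are commutative. By an {\it order} we mean a finite product of reduced, complete, one-dimensional Noetherian local rings with finite residue fields. The normalization $\widetilde R$ of an order $R$ is a finite product of discrete valuation rings, called the {\it branches}, and $\widetilde R/R$ is finite. A {\it lattice} is a finitely generated module on which the non-zero-divisors act injectively, and a {\it sublattice} is a submodule of finite index. Zeta functions are treated as formal series.

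\begin{dfn}
Let $(R,\m,\kk)$ be a local order. We put $\mu(L)=\dim_\kk L/\m L$, and
\[ \zeta_R(P,g;s)=\sum_{\mu(L)=g}|P:L|^{-s}, \]
the sum running over the sublattices $L\subseteq P$ with $g$ minimal generators.
\end{dfn}

\begin{fact}[Hey; see \cite{Sol}]\label{FactHey}
If $R$ is a discrete valuation ring with $|\kk|=q$, then $\zeta_R(R^n;s)=\prod_{i=0}^{n-1}(1-q^{i-s})^{-1}$. All sublattices of $R^n$ have $\mu=n$.
\end{fact}

\begin{rem}\label{RemIndex}
If $M\subseteq P$ is a sublattice and $y$ is a non-zero-divisor, then $|M:yM|=|P:yP|$. Indeed $|P:M|\,|M:yM|=|P:yP|\,|yP:yM|$, and $|yP:yM|=|P:M|$.
\end{rem}

\section{Arf orders as a tree of rings}

Let $(R,\m,\kk)$ be a local order which is not a discrete valuation ring. Put
\[ R^+=\{y\in\widetilde R\mid y\m\subseteq\m\}. \]
This is an order, hence a product of local orders. We say $\m$ is {\it stable} if $\m=xR^+$ for some $x\in\m$. In that case $x$ is a non-zero-divisor, and $R^+\ne R$ since $\m$ is not principal.

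\begin{dfn}
{\it Arf} local orders are defined by induction on $|\widetilde R/R|$. A discrete valuation ring is Arf. Any other local order is Arf if $\m$ is stable and every local factor of $R^+$ is Arf.
\end{dfn}

This agrees with the usual notion, by the following result. We need it only for Lemma \ref{LemDouble}.

\begin{fact}[Lipman \cite{Lip}]\label{FactLip}
A local order is Arf if and only if every local ring obtained from it by a (possibly empty) sequence of blow-ups of maximal ideals has embedding dimension equal to its multiplicity. In that case $R^+$ is the blow-up of $\m$.
\end{fact}

\begin{dfn}\label{DefTree}
The {\it tree} of an Arf local order $R$ has a local order $(R_v,\m_v,\kk_v)$ at each vertex $v$. At the root $\rho$ we have $R_\rho=R$. The {\it leaves} are the vertices at which $R_v$ is a discrete valuation ring. The other vertices are called {\it inner}, and the children of an inner vertex $v$ are the local factors of $R_v^+$.

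We write $v^-$ for the parent of $v$, and $v\prec u$ if $u$ is a proper descendant of $v$. Put
\[ q_v=|\kk_v|,\qquad f_v=[\kk_v:\kk_{v^-}],\qquad e_{v,u}=\dim_{\kk_v}R_u/\m_vR_u\quad(v\prec u). \]
The tree together with the numbers $f_v$ and $e_{v,u}$ is the {\it weighted tree} of $R$. For an inner vertex $v$, we also put
\[ e_v=\sum_{w^-=v}e_{v,w}=\dim_{\kk_v}R_v^+/\m_v=\dim_{\kk_v}\m_v/\m_v^2. \]
\end{dfn}

The leaves are exactly the branches of $R$. This is the classical multiplicity tree, with the residue degrees recorded.

\begin{ex}\label{ExLambda}
For $n\ge1$, the maximal ideal of $\Lambda_n$ consists of the elements with $p\mid y_0$. Dividing the congruences by $p$, we see that it equals
\[ p\cdot(\Z_p\times\Lambda_{n-1}). \]
Thus $\Lambda_n^+=\Z_p\times\Lambda_{n-1}$, and $\Lambda_n$ is Arf by induction. The vertex $\Lambda_n$ has $e=n+1$ and two children, both with residue field $\mathbb F_p$.
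\end{ex}

\begin{ex}
Let $\mathcal O$ be the ring of integers of a number field of degree $e\ge2$, and put $R_n=\Z_p+p^n(\Z_p\otimes\mathcal O)$. For $n\ge1$ the maximal ideal of $R_n$ is $pR_{n-1}$, so $R_n$ is Arf. Therefore Theorem \ref{ThmArf} will give every Euler factor of the zeta function of $\Z+N\mathcal O$, for every $N\ge 1$.
\end{ex}

\section{Sublattices over a given sublattice}

In this section $(R,\m,\kk)$ is a local order and $q=|\kk|$. First we remove the free part of the ambient lattice.

\begin{lem}\label{LemFree}
For any lattice $P'$ and any $n\ge0$, we have
\[ \zeta_R(R^n\oplus P',g;s)=\sum_{a=0}^n\qb{n}{a}{q}q^{-as}\,\zeta_R(\m^{\oplus a}\oplus P',\,g-n+a;\,s-n+a). \]
\end{lem}
\begin{proof}
We sort the sublattices $L$ by their image in $\kk^n$. There are $\qb{n}{a}{q}$ possible images of codimension $a$. Since $GL_n(R)\to GL_n(\kk)$ is surjective, they all contribute equally, and we may take the image to be $\kk^{n-a}\oplus0$.

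Put $P''=\m^{\oplus a}\oplus P'$. By Nakayama's lemma, $L$ has this image if and only if $L\subseteq R^{n-a}\oplus P''$ and $L$ projects onto $R^{n-a}$. Such an $L$ corresponds to a sublattice $L''=L\cap P''$ of $P''$ together with an arbitrary homomorphism $R^{n-a}\to P''/L''$. So each $L''$ occurs $|P'':L''|^{n-a}$ times. Finally, $L$ has index $q^a|P'':L''|$, and $L\cong R^{n-a}\oplus L''$.
\end{proof}

For the rest of this section, suppose $\m=xR^+$ is stable. Write $R^+=\prod_wR_w$ with $R_w$ local, of residue degree $f_w$ over $\kk$. Any $R^+$-lattice decomposes accordingly as $M=\bigoplus_wM_w$.

\begin{dfn}\label{DefNu}
For integers $D,c\ge0$ and $\mathbf g=(g_w)_w$ with $g_w\ge0$, put
\[ \nu_q(D,c;\mathbf g)=\sum_{(j_w)}\qb{D-J}{c-J}{q}\prod_w(-1)^{j_w}q^{f_w\binom{j_w}{2}}\qb{g_w}{j_w}{q^{f_w}}, \]
where $0\le j_w\le g_w$ and $J=\sum_wf_wj_w$. This is a polynomial in $q$ with integer coefficients.
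\end{dfn}

\begin{prop}\label{PropSand}
Let $P$ be an $R^+$-lattice, and put $D=\dim_\kk P/xP$. Let $M\subseteq P$ be an $R^+$-sublattice, and let $g_w$ be the minimal number of generators of $M_w$ over $R_w$. Then the following holds.
\begin{enumerate}
\item The map $L\mapsto L/xM$ is a bijection from the set of $R$-sublattices $L\subseteq P$ with $R^+L=M$ onto the set of $\kk$-subspaces of $M/xM$ which generate it over $R^+$.
\item If $L/xM$ has codimension $c$, then $|M:L|=q^c$ and $\mu(L)=D-c$.
\item The number of such $L$ with $|M:L|=q^c$ is $\nu_q(D,c;\mathbf g)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $R^+L=M$, then
\begin{equation}\label{EqmL}
\m L=xR^+L=xM,
\end{equation}
and hence $xM\subseteq L\subseteq M$. Conversely, since $\m M=xM$, the preimage $L\subseteq M$ of any $\kk$-subspace of $M/xM$ is an $R$-sublattice. As $L\supseteq xM$, it satisfies $R^+L=M$ if and only if the subspace generates $M/xM$.

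(2) We have $\dim_\kk M/xM=D$ by Remark \ref{RemIndex}, and $L/\m L=L/xM$ by (\ref{EqmL}).

(3) Since $R^+$ is integral over $R$, the element $x$ lies in the Jacobson radical of $R^+$. So $M/xM$ has the same largest semisimple quotient as $M$. The count is then Lemma \ref{LemGen} in the Appendix.
\end{proof}

Combining these two steps, we can pass from $R^+$ to $R$. No assumption on the rings $R_w$ is needed here.

\begin{cor}\label{CorStep}
Let $P'$ be an $R^+$-lattice, and put $D(a)=a\dim_\kk R^+/\m+\dim_\kk P'/\m P'$. Then
\begin{align*}
\zeta_R(R^n\oplus P',g;s)=\sum_{a,c}\ &\qb{n}{a}{q}q^{-as-c(s-n+a)}\\
&\cdot\sum_{\mathbf g}\nu_q(D(a),c;\mathbf g)\prod_w\zeta_{R_w}(R_w^a\oplus P'_w,\,g_w;\,s-n+a),
\end{align*}
where $0\le a\le n$, $0\le c\le D(a)$ and $n-a+D(a)-c=g$.
\end{cor}
\begin{proof}
Apply Lemma \ref{LemFree}, and identify $\m^{\oplus a}\oplus P'$ with the $R^+$-lattice $(R^+)^a\oplus P'$. Sort its $R$-sublattices $L$ by $M=R^+L$, and use Proposition \ref{PropSand}. The components $M_w$ are chosen independently, and the index of $M$ is the product of their indices.
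\end{proof}

\section{Inductive calculation of the zeta function}

Let $R$ be an Arf local order. We fix an integer $m_v\ge0$ for each vertex of its tree, and consider the $R$-lattice
\[ P_{\mathbf m}=\bigoplus_vR_v^{m_v}. \]
The free module $R^d$ is the case where $m_\rho=d$ and all other $m_v$ vanish. The more general lattices are needed in Section \ref{SecTriple}. We put $r_v=\sum_{u\preceq v}m_u$. For a leaf $b$, this is the rank of $P_{\mathbf m}$ along the branch $b$.

\begin{dfn}\label{DefLabel}
A {\it labelling} assigns integers $a_v,c_v$ to each inner vertex $v$, subject to
\[ 0\le a_v\le n_v,\qquad 0\le c_v\le D_v, \]
where
\[ n_v=a_{v^-}+m_v,\qquad D_v=e_va_v+\sum_{u\succ v}e_{v,u}m_u. \]
For an inner vertex $v$ we put
\[ g_v=n_v-a_v+D_v-c_v,\qquad h_v=r_v-a_v, \]
and for a leaf $b$ we put $g_b=n_b=a_{b^-}+m_b$. At the root we use the convention $a_{\rho^-}=h_{\rho^-}=0$. Finally, for an inner vertex $v$, put
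\[ \nu_v=\nu_{q_v}\big(D_v,c_v;(g_w)_{w^-=v}\big). \]
\end{dfn}

There are finitely many labellings. Since $h_v=h_{v^-}+n_v-a_v$, all $h_v$ are non-negative.

\begin{thm}\label{ThmArf}
For any Arf local order $R$ and any $\mathbf m$, we have
\begin{equation}\label{EqMain}
\zeta_R(P_{\mathbf m};s)=\sum\ \prod_{v\ \mathrm{inner}}\qb{n_v}{a_v}{q_v}\nu_v\,q_v^{-a_v(s-h_{v^-})-c_v(s-h_v)}\prod_{b\ \mathrm{leaf}}\ \prod_{i=h_{b^-}}^{r_b-1}\frac1{1-q_b^{\,i-s}},
\end{equation}
where the sum runs over all labellings. Those with $g_\rho=g$ give $\zeta_R(P_{\mathbf m},g;s)$.
\end{thm}
\begin{proof}
We prove the second assertion by induction on the number of vertices. If $\rho$ is a leaf, it is Fact \ref{FactHey}.

Otherwise, apply Corollary \ref{CorStep} with $n=m_\rho$ and $P'=\bigoplus_{u\ne\rho}R_u^{m_u}$. Write $(a_\rho,c_\rho)$ for $(a,c)$. Then $D(a)=D_\rho$ and $n-a=h_\rho$, and the condition on $g$ reads $g_\rho=g$. Thus the corollary supplies the factor of (\ref{EqMain}) at $\rho$, multiplied by
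\[ \prod_{w^-=\rho}\zeta_{R_w}(P_{\mathbf m(w)},g_w;s-h_\rho). \]
Here $\mathbf m(w)$ is the restriction of $\mathbf m$ to the subtree with root $w$, except that $m_w$ is replaced by $a_\rho+m_w$.

Now apply the induction hypothesis to each factor. Given $(a_\rho,c_\rho)$, a labelling of the whole tree is the same thing as a labelling of each subtree for $\mathbf m(w)$. The numbers $n_v,D_v,g_v$ are the same in both readings. The numbers $h_v$ and $r_v$ of the whole tree exceed those of the subtree by $m_\rho-a_\rho=h_\rho$, and so does $h_{w^-}$. This accounts exactly for the replacement of $s$ by $s-h_\rho$.
\end{proof}

\begin{cor}\label{CorPoly}
The product of $\zeta_R(P_{\mathbf m};s)$ with $\prod_{b}\prod_{i=0}^{r_b-1}(1-q_b^{\,i-s})$ is the value at $(q_\rho,q_\rho^{-s})$ of a polynomial with integer coefficients, which depends only on $\mathbf m$ and the weighted tree. In particular, Theorem \ref{ThmB} holds in case {\rm (i)}.
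\end{cor}
\begin{proof}
Each $q_v$ is a power of $q_\rho$ prescribed by the residue degrees, and $h_v\ge0$. So the claim can be read off from (\ref{EqMain}).
\end{proof}

\begin{ex}
The tree of the cusp $R=\mathbb F_q[[T^2,T^3]]$ has one inner vertex, with $e=2$, and one leaf. By Lemma \ref{LemGen}, we have $\nu_q(2a,c;a)=q^{ac}\qb{a}{c}{q}$. Hence, with $t=q^{-s}$,
\[ \zeta_R(R^d;s)=\sum_{0\le c\le a\le d}\qb{d}{a}{q}\qb{a}{c}{q}\frac{q^{dc}\,t^{a+c}}{(1-q^{d-a}t)\cdots(1-q^{d-1}t)}. \]
This agrees with the formula in \cite{HJ2}.
\end{ex}

\begin{rem}
The series $\sum_N|\mathrm{Aut}\,N|^{-1}|N|^{-s}$ over all finite $R$-modules is the coefficientwise limit of $\zeta_R(R^d;s+d)$ as $d\to\infty$ (\cite{HJ}). After this substitution, the only part of a term of (\ref{EqMain}) which depends on $d$ is $\qb{d}{a}{q}q^{-ad}$, where $a=a_\rho$ and $q=q_\rho$. It tends to $q^{-a^2}\prod_{i=1}^a(1-q^{-i})^{-1}$. So this series is also determined explicitly for every Arf order.
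\end{rem}

\section{Zeta function of the Burnside ring}

\subsection{The rings $\Lambda_n$}

By Example \ref{ExLambda}, Theorem \ref{ThmArf} gives $\zeta_{\Lambda_n}(\Lambda_n^d;s)$ for all $n$ and $d$. For $d=1$ the formula takes a simpler shape. In this subsection $q=p$ and $t=p^{-s}$, and we put
\[ A_i(c)=\zeta_{\Lambda_i}(\Lambda_i,\,i+1-c;\,s). \]

\begin{prop}\label{PropA}
We have $A_0(c)=\delta_{c,0}/(1-t)$, and for $i\ge1$,
\[ A_i(c)=\delta_{c,i}+\frac{t^{c+1}}{1-t}\sum_{b=0}^{i-1}W_i(b,c)\,A_{i-1}(b). \]
In particular $A_i(c)=0$ unless $0\le c\le i$.
\end{prop}
\begin{proof}
The case $i=0$ is clear. For $i\ge1$ we use induction, and apply Corollary \ref{CorStep} with $n=1$ and $P'=0$. The term $a=0$ is the unit ideal, which gives $\delta_{c,i}$.

For $a=1$ we have $D=i+1$. The factor $\Z_p$ of $\Lambda_i^+$ contributes $1/(1-t)$, with one generator. The factor $\Lambda_{i-1}$ contributes $A_{i-1}(b)$, with $i-b$ generators. By Lemma \ref{LemGen}(3), the number $\nu_q(i+1,c;(i-b,1))$ equals $W_i(b,c)$. This vanishes unless $0\le c\le b+1$.
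\end{proof}

\begin{cor}\label{CorLambda}
We have $\zeta_{\Lambda_n}(\Lambda_n;s)=F_n(p,t)/(1-t)^{n+1}$.
\end{cor}
\begin{proof}
Expand $\sum_cA_n(c)$ by Proposition \ref{PropA}. Each term stops either at some $k\ge1$ with the summand $\delta_{c_k,k}$, or at $k=0$ with $A_0(0)=1/(1-t)$. Each of the steps $i=k+1,\ldots,n$ contributes $W_i(c_{i-1},c_i)\,t^{c_i+1}/(1-t)$. Multiplying by $(1-t)^{n+1}$, we obtain (\ref{EqF}).
\end{proof}

\begin{ex}
We have $F_0=1$, $F_1=1-t+qt^2$, and
\begin{align*}
F_2={}&1-2t+(q^2+q+1)t^2-2qt^3+(q^3-q^2+q)t^4+(q^3-q^2)t^5,\\
F_3={}&1-3t+(q^3+q^2+q+3)t^2+(q^4-q^3-2q^2-3q-1)t^3\\
&+(q^5-q^4+3q)t^4+(q^6+q^5-q^4-2q^3+2q^2-q)t^5\\
&+(q^6-2q^5+2q^3-q^2)t^6+(q^7-q^5-q^4+q^3)t^7\\
&+(q^7-3q^5+3q^4-q^3)t^8+(q^6-2q^5+q^4)t^9.
\end{align*}
\end{ex}

\subsection{Groups with a cyclic Sylow $p$-subgroup}

Let $G$ be a finite group, and let $B(G)$ be the Grothendieck ring of finite $G$-sets. Let $\mathcal K_p$ be a set of representatives of the conjugacy classes of subgroups $K$ which have no non-trivial $p$-group as a quotient. For $K\in\mathcal K_p$, let $p^{n_p(K)}$ be the $p$-part of $|N_G(K):K|$.

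The blocks of $\Z_p\otimes B(G)$ are indexed by $\mathcal K_p$, by a theorem of Dress \cite{Dr}. In our situation they can be identified directly.

\begin{prop}\label{PropBlock}
If a Sylow $p$-subgroup of $G$ is cyclic, then
\[ \Z_p\otimes B(G)\cong\prod_{K\in\mathcal K_p}\Lambda_{n_p(K)}. \]
\end{prop}
\begin{proof}
For $K\in\mathcal K_p$, put $n=n_p(K)$. Choose a Sylow $p$-subgroup of $N_G(K)/K$. It is cyclic, so its subgroups form a chain $K_i/K$ with $K=K_0<K_1<\cdots<K_n$.

Any subgroup $H\le G$ has a smallest normal subgroup $O^p(H)$ of $p$-power index, and $O^p(K_i)=K$. By Sylow's theorem it follows that the groups $K_i$, as $K$ and $i$ vary, represent each conjugacy class of subgroups exactly once. Moreover $K_n\le N_G(K_i)\le N_G(K)$, so the $p$-part of $|N_G(K_i):K_i|$ is $p^{n-i}$.

Consider the ring homomorphism $X\mapsto(|X^{K_i}|)_{K,i}$ from $B(G)$ to a product of copies of $\Z$. On the basis of transitive $G$-sets its matrix is triangular, with diagonal entries $|N_G(K_i):K_i|$. Hence $\Z_p\otimes B(G)$ embeds in $\prod_K\Z_p^{n+1}$ with index $\prod_Kp^{1+2+\cdots+n}$.

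For $i<n$, the cyclic group $K_n/K_i$ acts freely on $X^{K_i}\setminus X^{K_{i+1}}$. Therefore
\[ |X^{K_i}|\equiv|X^{K_{i+1}}|\mod p^{n-i}. \]
Putting $y_j=|X^{K_{n-j}}|$, we see that the image is contained in $\prod_K\Lambda_n$. This subring has the same index, so it equals the image.
\end{proof}

\subsection{The global formula}

\begin{thm}\label{ThmGlobal}
Suppose every Sylow subgroup of $G$ is cyclic, and let $\sigma$ be the number of conjugacy classes of subgroups of $G$. Then
\[ \zeta_{B(G)}(B(G);s)=\zeta_{\Z}(\Z;s)^{\sigma}\prod_{p\,\mid\,|G|}\ \prod_{K\in\mathcal K_p}F_{n_p(K)}(p,p^{-s}). \]
\end{thm}
\begin{proof}
The left hand side is the product over all primes $p$ of the zeta functions of $\Z_p\otimes B(G)$. Apply Proposition \ref{PropBlock} and Corollary \ref{CorLambda}, noting that $\sum_K(n_p(K)+1)=\sigma$ and $F_0=1$.
\end{proof}

For $G=C_m$ and $p^n\|m$, the set $\mathcal K_p$ consists of the $\tau(m)/(n+1)$ subgroups of order prime to $p$, and each has $n_p(K)=n$. This completes the proof of Theorem \ref{ThmA}.

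\section{Triple points with a smooth branch}\label{SecTriple}

Let $R=S/(\varphi\psi)$ be as in Theorem \ref{ThmB}(ii). Put $R_0=S/(\psi)$ and $O=S/(\varphi)$, so that $O$ is a discrete valuation ring. We write $\ell$ for length over $S$, and put $n=\ell(S/(\varphi,\psi))$. Although $R$ is not Arf, its zeta function can be expressed through lattices over $R_0$.

\begin{lem}\label{LemDouble}
The order $R_0$ is Arf. The rings $R_{i+1}=R_i^+$ form a chain
\[ R_0\subset R_1\subset\cdots\subset R_\delta=\widetilde R_0,\qquad\ell(R_{i+1}/R_i)=1, \]
in which $R_i$ is local for $i<\delta$. Every ideal $I\subseteq R_0$ of finite index is isomorphic to $R_i$, where
\[ i=\ell(\widetilde R_0/I\widetilde R_0)-\ell(R_0/I). \]
\end{lem}
\begin{proof}
Multiplicity does not increase under blow-up, and it bounds the embedding dimension. So every singular local ring obtained from $R_0$ by blow-ups has multiplicity and embedding dimension $2$. By Fact \ref{FactLip}, $R_0$ is Arf, and $e_v=2$ at each inner vertex.

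If a child $w$ of $v$ is inner, then the principal ideal $\m_vR_w$ is not maximal, and so $e_{v,w}\ge2f_w$. Hence $w$ is the only child of $v$, and $f_w=1$. This gives the chain, with $\ell(R_{i+1}/R_i)=e-1=1$.

Given $I$, take the largest $i$ for which $I$ is an $R_i$-module. We claim $I=yR_i$ for some $y$. This is clear if $i=\delta$. Otherwise $R_{i+1}I\ne I$, and Proposition \ref{PropSand}(2) for $R_i$, with $D=2$ and $c\ge1$, shows that $I$ has one generator. Now Remark \ref{RemIndex} gives
\[ \ell(\widetilde R_0/I\widetilde R_0)=\ell(R_i/yR_i)=i+\ell(R_0/I).\qedhere \]
\end{proof}

For a branch $\widetilde R_b$ of $R_0$, put $\varepsilon_b=\ell(\widetilde R_b/\n\widetilde R_b)$ and $\iota_b=\ell(\widetilde R_b/\varphi\widetilde R_b)$. Thus $\varepsilon_b$ is $2$ if there is one branch and $1$ if there are two. The $\iota_b$ are the intersection numbers, and their sum is $n$.

For $0\le j\le n$, the ideal $I_j=\varphi R_0+\n^jR_0$ has colength $j$. By Lemma \ref{LemDouble},
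\begin{equation}\label{Eqij}
I_j\cong R_{i(j)},\qquad i(j)=\sum_b\min(\iota_b,\,j\varepsilon_b)-j.
\end{equation}

Next we remove the branch $\varphi$.

\begin{prop}\label{PropPeel}
We have
\[ \zeta_R(R^d;s)=\zeta_O(O^d;s)\sum_K|S^d:K|^{-s}\,|S^d:K+\varphi S^d|^{\,d-s}, \]
where $K$ runs over the submodules of finite index in $S^d$ containing $\psi S^d$.
\end{prop}
\begin{proof}
For a submodule $L\subseteq S^d$ of finite index, put $K=\{y\in S^d\mid\varphi y\in L\}$. Then $\varphi K\subseteq L\subseteq K$, and $L$ contains $\varphi\psi S^d$ if and only if $K$ contains $\psi S^d$.

Fix $K$, and put $N=S^d/K$. There is an exact sequence of $O$-modules
\[ 0\to\Theta\to K/\varphi K\to\overline K\to0, \]
where $\overline K\cong O^d$ is the image of $K$ in $O^d$, and $\Theta=(K\cap\varphi S^d)/\varphi K$. Since $\Theta$ is isomorphic to the kernel of $\varphi$ on the finite module $N$, we have $|\Theta|=|N/\varphi N|$.

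A module $L$ gives rise to $K$ if and only if $L\cap\varphi S^d=\varphi K$. So these $L$ correspond to the submodules of finite index in $K/\varphi K$ which meet $\Theta$ trivially. Such a submodule is a lift of a sublattice $\overline L\subseteq\overline K$. As $\overline L$ is free of rank $d$, it has $|\Theta|^d$ lifts, and each satisfies
\[ |S^d:L|=|N|\cdot|\Theta|\cdot|\overline K:\overline L|. \]
Summing over $\overline L$ and $K$ gives the formula.
\end{proof}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_d\ge0)$ be a partition, with conjugate $\lambda'$. By Birkhoff's formula (see \cite{But}), the number of submodules of $O^d$ with quotient of type $\lambda$ is
\[ \beta_\lambda=\prod_{j\ge1}q^{\lambda'_{j+1}(d-\lambda'_j)}\qb{d-\lambda'_{j+1}}{\lambda'_j-\lambda'_{j+1}}{q}. \]

\begin{thm}\label{ThmTriple}
Put $t=q^{-s}$ and $z=q^dt$. Then
\[ \zeta_R(R^d;s)=\prod_{i=0}^{d-1}\frac1{1-q^it}\ \sum_{\lambda_1\le n}\beta_\lambda\,(zt)^{|\lambda|}\prod_{i=0}^{\lambda'_1-1}\Big(1-\frac{q^i}{z}\Big)\cdot\zeta_{R_0}\Big(\bigoplus_{l=1}^dR_{i(\lambda_l)};s\Big), \]
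where $i(j)$ is given by {\rm (\ref{Eqij})} and the last factor by Theorem \ref{ThmArf}. In particular, Theorem \ref{ThmB} holds in case {\rm (ii)}.
\end{thm}
\begin{proof}
The last factor in Proposition \ref{PropPeel} is $z^{\ell(Y)}$ for the $O$-module $Y=S^d/(K+\varphi S^d)$. By Lemma \ref{LemGamma}, it equals $\sum_P\gamma(S^d/P)$, summed over the modules $P$ with $K+\varphi S^d\subseteq P\subseteq S^d$. Exchanging the sums over $K$ and $P$, we obtain
\[ \zeta_R(R^d;s)=\zeta_O(O^d;s)\sum_{P\supseteq(\varphi,\psi)S^d}\gamma(S^d/P)\,|S^d:P|^{-s}\,\zeta_{R_0}(P/\psi S^d;s). \]
These $P$ correspond to the submodules of $O^d$ whose quotient has a type $\lambda$ with $\lambda_1\le n$. By the theory of elementary divisors and the surjectivity of $GL_d(S)\to GL_d(O)$, we have $P/\psi S^d\cong\bigoplus_lI_{\lambda_l}$. Now (\ref{Eqij}) gives the formula.

The lattice $\bigoplus_lR_{i(\lambda_l)}$ has the form $P_{\mathbf m}$, with rank $d$ along each branch of $R_0$. Since $|\lambda|\ge\lambda'_1$, its coefficient in the sum is a polynomial in $q$ and $t$. Hence the last assertion follows from Corollary \ref{CorPoly}.
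\end{proof}

\begin{rem}
Suppose $S=\mathbb F_q[[x,y]]$ and all branches have residue field $\mathbb F_q$. Then the data in Theorem \ref{ThmB}(ii) are unchanged by extension of the base field. So every punctual Quot scheme of $R^d$ has polynomial point count.
\end{rem}

\begin{ex}
For $R=\Z_p[C_{p^2}]$, take $S=\Z_p[[T]]$, $\psi=(1+T)^p-1$ and $\varphi=((1+T)^{p^2}-1)/\psi$. Then $\delta=1$ and $n=p$, and the intersection numbers are $1$ and $p-1$. Thus $i(j)=1$ for $0<j<p$, and $i(0)=i(p)=0$.
\end{ex}

\section{Appendix: Two M\"obius inversions}

We prove the two counting lemmas used above. Both are standard consequences of the $q$-binomial theorem
\begin{equation}\label{EqBin}
\sum_{j=0}^r(-1)^jq^{\binom j2}\qb{r}{j}{q}y^j=\prod_{i=0}^{r-1}(1-q^iy).
\end{equation}
At $y=1$, this sum is $1$ for $r=0$ and $0$ for $r>0$.

\begin{lem}\label{LemGen}
Let $\kk$ be a field of $q$ elements, and let $A$ be a finite commutative $\kk$-algebra with residue fields $\kk_w$ of degrees $f_w$. Let $V$ be an $A$-module with $\dim_\kk V=D$ and $V/\mathrm{rad}\,V\cong\bigoplus_w\kk_w^{g_w}$. Then the following holds.
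\begin{enumerate}
\item The number of $\kk$-subspaces of codimension $c$ which generate $V$ over $A$ is $\nu_q(D,c;\mathbf g)$.
\item If the only residue field is $\kk$ and $\mathbf g=(g)$, this number is $q^{gc}\qb{D-g}{c}{q}$.
\item If there are two residue fields, both equal to $\kk$, and $\mathbf g=(g,1)$, it is
\[ q^{gc}\qb{D-g}{c}{q}-q^{g(c-1)}\qb{D-g-1}{c-1}{q}. \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a submodule $V'\supseteq\mathrm{rad}\,V$ with $V/V'\cong\bigoplus_w\kk_w^{j_w}$, put $\omega(V')=\prod_w(-1)^{j_w}q^{f_w\binom{j_w}2}$. Let $U$ be a subspace, and apply (\ref{EqBin}) with $y=1$ to each component of $V/(AU+\mathrm{rad}\,V)$. This shows that $\sum_{V'\supseteq U}\omega(V')$ is $1$ if $AU=V$, and $0$ otherwise.

Now sum over all $U$ of codimension $c$. There are $\prod_w\qb{g_w}{j_w}{q^{f_w}}$ submodules $V'$ with given $(j_w)$. Each has codimension $J=\sum_wf_wj_w$, and so contains $\qb{D-J}{c-J}{q}$ such subspaces $U$.

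(2) We count the subspaces $U$ which map onto $\kk^g$. The intersection of $U$ with the kernel has codimension $c$ in the kernel, which gives $\qb{D-g}{c}{q}$ choices. Then $U$ is determined by a linear map $\kk^g\to\kk^c$.

(3) From the subspaces which map onto $\kk^g$, we must remove those lying in the kernel of the map to the second residue field. This kernel is a hyperplane mapping onto $\kk^g$, so the count in (2) applies to it with $D-1$ and $c-1$.
\end{proof}

\begin{lem}\label{LemGamma}
Let $O$ be a discrete valuation ring with uniformizer $\pi$ and residue field of $q$ elements. For a finite $O$-module $X$, put
\[ \gamma(X)=z^{\ell(X)}\prod_{i=0}^{\mu(X)-1}(1-q^iz^{-1}). \]
Then any finite $O$-module $Y$ satisfies $\sum_{Y'\subseteq Y}\gamma(Y/Y')=z^{\ell(Y)}$.
\end{lem}
\begin{proof}
The socle of $X$ has dimension $\mu(X)$. Hence by (\ref{EqBin}),
\[ \gamma(X)=\sum_{X'}(-1)^{\ell(X')}q^{\binom{\ell(X')}2}z^{\ell(X/X')}, \]
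where $X'$ runs over the submodules killed by $\pi$. Therefore
\[ \sum_{Y'\subseteq Y}\gamma(Y/Y')=\sum_{Y''\subseteq Y}z^{\ell(Y/Y'')}\sum_{\pi Y''\subseteq Y'\subseteq Y''}(-1)^{\ell(Y''/Y')}q^{\binom{\ell(Y''/Y')}2}. \]
The inner sum vanishes unless $Y''=\pi Y''$, that is, unless $Y''=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRV} D. Bejleri, D. Ranganathan, R. Vakil, {\it Motivic Hilbert zeta functions of curves are rational}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem{BR} C. J. Bushnell, I. Reiner, {\it Zeta functions of arithmetic orders and Solomon's conjectures}, Math. Z. \textbf{173} (1980), 135--161.

\bibitem{But} L. M. Butler, {\it Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. \textbf{112} (1994), no. 539.

\bibitem{Dr} A. Dress, {\it A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem{HJ} Y. Huang, R. Jiang, {\it Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

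\bibitem{HJ2} Y. Huang, R. Jiang, {\it Flag Quot and Coh zeta functions}, arXiv:2611.39529.

\bibitem{HJO} Y. Huang, R. Jiang, A. Oblomkov, {\it Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem{HJO2} Y. Huang, R. Jiang, A. Oblomkov, {\it Sheaves on nodal singularities I}, arXiv:2610.34676.

\bibitem{Iy} O. Iyama, {\it Representation dimension and Solomon zeta function}, arXiv:math/0308010.

\bibitem{Lip} J. Lipman, {\it Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem{Ly} S. B. Lynch, {\it Explicit formulas for Solomon zeta functions over arithmetic orders}, arXiv:2607.12302.

\bibitem{RV} J. M. Ram\'{\i}rez-Contreras, D. Villa-Hern\'andez, {\it Solomon's zeta function of $B_p(C_{p^3})$}, Int. Electron. J. Algebra \textbf{20} (2016).

\bibitem{Rei} I. Reiner, {\it Zeta functions of integral representations}, Comm. Algebra \textbf{8} (1980), 911--925.

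\bibitem{Sol} L. Solomon, {\it Zeta functions and integral representation theory}, Adv. Math. \textbf{26} (1977), 306--326.

\bibitem{VH} D. Villa-Hern\'andez, {\it Zeta functions of Burnside rings of groups of order $p$ and $p^2$}, Comm. Algebra \textbf{37} (2009).

\end{thebibliography}

\end{document}
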